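# A short proof of disorder relevance and irrelevance for the generalized Poland–Scheraga model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger, Giacomin and Khatib proved that i.i.d. disorder is irrelevant for the generalized Poland–Scheraga model when $\alpha<1$, and that it shifts the critical point when $\alpha>1$. We give a short, self-contained proof of both theorems, including their quantitative bounds. The hardest part, the lower bound on the shift, becomes a single first-moment computation. No renewal theorem, local limit theorem or local large deviation estimate is used. The proof also improves the lower bound on the shift and covers $\alpha=1$ with finite mean.

## 1. Model and results

Let $\mathbb N=\{1,2,\dots\}$ and $|x|=|x_1|+|x_2|$. Under $\mathbf P$, let $\tau=(\tau_i)_{i\ge0}$ be a random walk started at $0$, with step distribution
$$\mathbf P(\tau_1=x)=K(|x|)\quad(x\in\mathbb N^2),\qquad K(k)=L(k)\,k^{-2-\alpha}.$$
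Here $\alpha\ge0$, and $L$ is positive and slowly varying. Write $\ell=|\tau_1|$ and $v=\mathbf E\tau_1=(\mu,\mu)$, where $\mu\in(1,\infty]$.

Under $\mathbb P$, let $(\omega_x)_{x\in\mathbb N^2}$ be i.i.d. with mean $0$ and variance $1$, and assume $\lambda(s)=\log\mathbb E e^{s\omega_x}<\infty$ for all real $s$. For $\beta>0$ and a pinning parameter $h$, put
$$u=h+\lambda(\beta),\qquad \xi_x=e^{\beta\omega_x-\lambda(\beta)},\qquad \Xi_k=\xi_{\tau_1}\cdots\xi_{\tau_k}.$$
Fix $\gamma>0$. The partition function and the free energy are
$$Z_x=\sum_{k\ge1}e^{uk}\,\mathbf E[\Xi_k;\ \tau_k=x],\qquad F(\beta,u)=\lim_{N\to\infty,\ M/N\to\gamma}\frac1N\,\mathbb E\log Z_{(N,M)}.$$
The limit exists and equals the almost sure free energy [3]. We do not rely on this: our upper bounds hold for the limsup and our lower bounds for the liminf.

The function $F$ is nondecreasing in $u$, and the term $k=1$ shows that $F\ge0$. The annealed critical point is $h_c^a(\beta)=-\lambda(\beta)$, that is, $u=0$ [7]. The shift of the critical point is therefore
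$$\Delta(\beta)=h_c(\beta)-h_c^a(\beta)=\sup\{u:F(\beta,u)=0\}.$$

Let $\tau'$ be an independent copy of $\tau$, and let $q$ be the probability that the two walks share a point other than $0$. The intersection renewal $\sigma=\tau\cap\tau'$ is *terminating* if $q<1$ and *persistent* otherwise. In the terminating case, set
$$\beta_1=\sup\{\beta:\lambda(2\beta)-2\lambda(\beta)<-\log q\}>0.$$

**Theorem 1 (irrelevance).** *The renewal $\sigma$ is terminating if $\alpha<1$ and persistent if $\alpha>1$. If $\sigma$ is terminating and $0<\beta<\beta_1$, then, with $1/0=\infty$,*
$$\Delta(\beta)=0\qquad\text{and}\qquad\lim_{u\downarrow0}\frac{\log F(\beta,u)}{\log u}=\frac1\alpha .$$

**Theorem 2 (relevance).** *If $\mu<\infty$, in particular if $\alpha>1$, then $\Delta(\beta)>0$ for every $\beta>0$. If $\alpha>1$, put $\eta=\frac{2\alpha}{\alpha-1}\vee4$. There is a slowly varying function $L_*$, equal to $1$ when $\alpha>2$, such that for all small $\beta$,*
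$$c\,L_*(1/\beta)\,\beta^{\eta}\ \le\ \Delta(\beta)\ \le\ C\,L_*(1/\beta)\,\beta^{\eta}\log(1/\beta).\tag{1}$$

Throughout, $c$ and $C$ are positive constants that do not depend on $\beta,u,n,N$.

### Previous results

Berger, Giacomin and Khatib [3, Theorems 1.3 and 1.4 in the arXiv version] proved Theorem 1. For $\alpha>1$ they proved that $\Delta(\beta)>0$ for all $\beta>0$, and that $\Delta(\beta)\le\tilde L(1/\beta)\beta^\eta$ for some slowly varying $\tilde L$. They also proved that, for each $\varepsilon>0$ and small $\beta$,
$$\Delta(\beta)\ge\beta^{\eta+\varepsilon}\quad(1<\alpha\le2),\qquad \Delta(\beta)\ge\beta^4|\log\beta|^{-6}\quad(\alpha>2).\tag{2}$$
Theorem 2 contains these statements.

Their proof of (2) adapts the fractional moment recursion of [6]. It splits the resulting criterion into about twenty sums, with separate arguments for $\alpha\le2$ and $\alpha>2$. It relies on Berger's bivariate strong renewal theorems and local large deviation estimates.

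I know of no other proof for this model. The later papers [4, 11] treat a different, correlated disorder. For one family of such disorders, Legrand [11] obtains the analogous lower bound $\beta^{\eta+\varepsilon}$.

### What is new

The main contribution is the proof, which rests on three simplifications.

1. We cut trajectories after a fixed *number of steps*, rather than at a fixed place. The pieces are then i.i.d., and no estimate of $\mathbf P(x\in\tau)$ is needed.
2. We construct one random variable $G$ for which $\mathbb E[Z_x/G]$ is bounded by a geometric series. This replaces the recursion and its case analysis.
3. We bound the overlap of two walks by observing that each walk meets an antidiagonal at most once.

The proof also removes the losses in (2), so that the two sides of (1) differ by a single logarithm. The case $\alpha=1$, $\mu<\infty$ of Theorem 2 is part of the marginal case left open in [3].

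Several ideas are borrowed. Penalizing the disorder in tubes along a coarse-grained path comes from Lacoin's work on directed polymers [9], which builds on [6, 12]; see [8, 13] for stretched polymers. Division by $G$ plays the role of the fractional moment and Hölder steps in those papers. Organizing the partition function by the number of renewals appears in [5]. The second-moment approach to localization follows [1, 10], as does [3].

### Tools

We use the inequalities of Markov, Jensen, Doob and Paley–Zygmund, Fourier inversion, and three textbook facts [2, §§1.3, 1.5]. Let $f$ be positive, locally bounded and regularly varying of index $\rho$.

- We have $f(r)=r^{\rho+o(1)}$.
- (Karamata.) If $\rho>-1$, then $\int_1^rf\sim rf(r)/(\rho+1)$. If $\rho<-1$, then $\int_r^\infty f\sim rf(r)/|\rho+1|$. If $\rho=-1$, then $\int_1^r f$ is slowly varying.
- If $\rho>0$, the generalized inverse $f^{\leftarrow}$ is regularly varying of index $1/\rho$, and $f(f^{\leftarrow}(y))\sim y$.

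Since $\mathbf P(\ell=k)=(k-1)K(k)$, we have $\mathbf P(\ell>r)=r^{-\alpha+o(1)}$. For $\alpha>0$, more precisely, $\mathbf P(\ell>r)\sim L(r)r^{-\alpha}/\alpha$.

## 2. A criterion for delocalization

When $\mu<\infty$, let
$$d_n=\mathbf E\max_{1\le i\le n}|\tau_i-iv|.$$

**Proposition 3.** *Suppose $\mu<\infty$. There is a constant $C_0$ such that, for all $\beta>0$ and $n\ge1$,*
$$(\beta\wedge1)^2\,n\ge C_0(1+d_n)\quad\Longrightarrow\quad\Delta(\beta)\ge1/n.$$

The idea is as follows. A block of $n$ steps usually stays in a tube of about $nd_n$ sites. Annealing raises the total disorder in that tube by about $\beta n$, which under the hypothesis is much larger than its typical size $\sqrt{nd_n}$. The variable $G$ records the largest such excess over all chains of tubes.

*Proof.* Set
$$w=e^{10}(1+d_n),\qquad t=(30\mu wn)^{-1/2}.$$
Since $\lambda$ is convex with $\lambda'(0)=0$ and $\lambda''(0)=1$, we have $\lambda(s)\le s^2$ near $0$ and $\lambda'(\beta/2)\ge c(\beta\wedge1)$. The hypothesis gives
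$$t\le n^{-1/2}\le\frac{\beta\wedge1}{\sqrt{C_0}},\qquad (\beta\wedge1)\,nt\ge c\sqrt{C_0}.$$
Hence, for $C_0$ large enough,
$$w\le n,\qquad t\le\beta/2,\qquad \lambda(s)\le s^2\ \text{ for }|s|\le3t,\qquad nt\,\lambda'(\beta/2)\ge10.\tag{3}$$

**Step 1: the variable $G$.** A *skeleton* of length $m\ge0$ is a sequence $y=(y_0,\dots,y_m)$ in $\mathbb Z^2$ with $y_0=0$. Its chain of tubes is
$$J(y)=\bigcup_{0\le j<m}\ \bigcup_{jn<i\le(j+1)n}\{x\in\mathbb N^2:\ |x-iv-wy_j|\le2w\}.$$
For fixed $j$, the coordinate $x_1$ takes at most $\mu n+4w+1\le6\mu n$ values, and $x_2-x_1$ takes at most $4w+1\le5w$ values. Thus $\#J(y)\le m/t^2$. Define
$$g(y)=\exp\Big(t\sum_{x\in J(y)}\omega_x-4m\Big)\prod_{0\le j<m}\frac1{1+|y_{j+1}-y_j|},\qquad G=\sup_y g(y),$$
where the supremum is over skeletons of all lengths. The case $m=0$ gives $G\ge1$.

We have $\sum_{z\in\mathbb Z^2}(1+|z|)^{-3}=1+4(\zeta(2)-\zeta(3))<3$. Together with $\lambda(3t)\le9t^2$, this gives
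$$\mathbb E G^3\le\sum_y\mathbb E\,g(y)^3\le\sum_{m\ge0}e^{9m}e^{-12m}3^m\le2.\tag{4}$$

**Step 2: averaging over the disorder.** Fix a trajectory $\tau$ and $k\ge1$, and put $m=\lfloor k/n\rfloor$. For $0\le j\le m$, let $y_j$ be a point of $\mathbb Z^2$ nearest to $(\tau_{jn}-jnv)/w$, so that $|\tau_{jn}-jnv-wy_j|\le w$. Let
$$D_j=\max_{1\le i\le n}|\tau_{jn+i}-\tau_{jn}-iv|.$$
For $j<m$, the triangle inequality gives two facts:

- $|y_{j+1}-y_j|\le2+D_j/w$;
- if $D_j\le w$, then the $n$ points $\tau_{jn+1},\dots,\tau_{(j+1)n}$ all lie in $J(y)$.

The points $\tau_1,\dots,\tau_k$ are distinct, and $\mathbb E[\Xi_k\exp(-t\sum_{x\in J(y)}\omega_x)]$ is a product over sites. A visited site outside $J(y)$ contributes $1$. An unvisited site of $J(y)$ contributes $e^{\lambda(-t)}\le e^{t^2}$, so all such sites together contribute at most $e^m$. By convexity and (3), a visited site of $J(y)$ contributes
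$$e^{\lambda(\beta-t)-\lambda(\beta)}\le e^{-t\lambda'(\beta/2)}\le e^{-10/n}.$$
Since $G\ge g(y)$, it follows that
$$\mathbb E\big[\Xi_k/G\big]\le\prod_{0\le j<m}e^5\Big(3+\frac{D_j}w\Big)e^{-10\cdot\mathbf 1\{D_j\le w\}}\le\prod_{0\le j<m}4e^5\Big(e^{-10}+\frac{D_j}w\Big).\tag{5}$$

**Step 3: averaging over the walk.** The $D_j$ are i.i.d. with mean $d_n\le e^{-10}w$. The right side of (5) therefore has $\mathbf P$-expectation at most $(8e^{-5})^m\le e^{-2m}$. Taking $u=1/n$, we get, for every $x$,
$$\mathbb E[Z_x/G]\le\sum_{k\ge1}e^{k/n-2\lfloor k/n\rfloor}=:S<\infty.$$
By Jensen's inequality and (4),
$$\mathbb E\log Z_x=\mathbb E\log(Z_x/G)+\mathbb E\log G\le\log S+\tfrac13\log2 .$$
This bound does not depend on $x$, so $F(\beta,1/n)=0$. ∎

## 3. A criterion for localization

Let
$$\chi=\operatorname{Var}\xi_x=e^{\lambda(2\beta)-2\lambda(\beta)}-1,\qquad R_n=\sum_{1\le i,j\le n}\mathbf P^{\otimes2}(\tau_i=\tau'_j).$$
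The function $\chi$ is increasing in $\beta$, and $\chi\sim\beta^2$ as $\beta\to0$. The number of nonzero points of $\sigma$ is geometric, with mean $R_\infty=q/(1-q)$. So $\sigma$ is terminating exactly when $R_\infty<\infty$, and in that case $\beta<\beta_1$ is equivalent to $\chi R_\infty<1$.

Let $I_n$ be the number of points shared by $\{\tau_1,\dots,\tau_n\}$ and $\{\tau'_1,\dots,\tau'_n\}$. Both walks visit their common points in the same order. Summing over the numbers of steps between $k$ chosen common points therefore gives $\mathbf E^{\otimes2}\binom{I_n}{k}\le R_n^k$. Hence, if $\chi R_n<1$,
$$\mathbb E\big[(\mathbf E\,\Xi_n)^2\big]=\mathbf E^{\otimes2}(1+\chi)^{I_n}\le\sum_{k\ge0}(\chi R_n)^k=\frac1{1-\chi R_n}.\tag{6}$$
This holds for any step distribution on $\mathbb N^2$.

**Proposition 4.** *Let $A\subset\{|\tau_n|<N\}$ be an event of positive probability determined by the first $n$ steps. Suppose that $W=\mathbf E[\Xi_n\mid A]$ satisfies $\mathbb EW^2\le B$. Then, for $u\ge0$,*
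$$F(\beta,u)\ge\frac{1\wedge\gamma}{N}\left(\frac{un+\log(\mathbf P(A)/2)}{4B}-C\log N-\lambda(\beta)\right).$$

*Proof.* Restricting to trajectories through $x$ gives $\mathbb E\log Z_{x+x'}\ge\mathbb E\log Z_x+\mathbb E\log Z_{x'}$. Write a distant endpoint $x$ as $k(N,N)+x'$, with $k=\lfloor((x_1\wedge x_2)-1)/N\rfloor$. Covering $x'$ in one step gives $\mathbb E\log Z_{x'}\ge-O(\log|x|)$. Hence
$$F(\beta,u)\ge\frac{1\wedge\gamma}N\,\mathbb E\log Z_{(N,N)}.\tag{7}$$

In $Z_{(N,N)}$, keep only the trajectory that reaches $(N,N)$ in one step, and those that realize $A$ and then jump to $(N,N)$. Since $K(k)\ge N^{-C}$ for $2\le k\le2N$,
$$Z_{(N,N)}\ge N^{-C}\,\xi_{(N,N)}\big(1+e^{un}\mathbf P(A)\,W\big).$$
We have $\mathbb EW=1$, so the Paley–Zygmund inequality gives $\mathbb P(W\ge1/2)\ge1/(4B)$. The logarithm of the last factor is always nonnegative, and on $\{W\ge1/2\}$ it is at least $un+\log(\mathbf P(A)/2)$. Since $\mathbb E\log\xi_x=-\lambda(\beta)$, the claim follows from (7). ∎

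Suppose in particular that $\mathbf P(|\tau_n|<N)\ge1/2$ and $\chi R_n<1$. Take $A=\{|\tau_n|<N\}$. Then $W\le2\,\mathbf E\,\Xi_n$, so (6) allows $B=4/(1-\chi R_n)$, and
$$F(\beta,u)\ge\frac{1\wedge\gamma}{N}\left(\frac{1-\chi R_n}{16}\,(un-\log4)-C\log N-\lambda(\beta)\right).\tag{8}$$

## 4. Two estimates on the walk

It remains to bound $d_n$ and $R_n$. Let
$$V(r)=\mathbf E\min(1,\ell^2/r^2)=\frac2{r^2}\int_0^r s\,\mathbf P(\ell>s)\,ds.$$
This function is continuous, and it decreases strictly from $1$ to $0$ on $[2,\infty)$. Define $a_n\ge2$ by $V(a_n)=1/n$.

For $\alpha>1$, Karamata's theorem shows that $V$ is regularly varying of index $-(\alpha\wedge2)$. Hence $a_n$ is regularly varying of index $1/(\alpha\wedge2)$. For $\alpha>2$ we have $a_n\sim\sqrt{n\,\mathbf E\ell^2}$.

**Lemma 5.** *If $\mu<\infty$, then $d_n=o(n)$. If $\alpha>1$, then $d_n\le Ca_n$.*

*Proof.* Split each step according to whether its length is at most $r$, and center both parts. Apply Doob's $L^2$ inequality to each coordinate of the first part, and the triangle inequality to the second part. This gives
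$$d_n\le4r\sqrt{nV(r)}+2n\,\mathbf E[\ell;\ell>r].$$
For the first claim, divide by $n$, let $n\to\infty$, and then let $r\to\infty$. For $\alpha>1$, Karamata's theorem gives $\mathbf E[\ell;\ell>r]\le Cr\,\mathbf P(\ell>r)\le CrV(r)$. Now take $r=a_n$. ∎

**Lemma 6.** *If $\alpha<1$, then $R_\infty<\infty$. If $\alpha>1$, then $R_n\le Cn/a_n$.*

*Proof.* Condition on $\tau'$ and on the lengths $\ell_1,\dots,\ell_i$ of the first $i$ steps of $\tau$. Then $\tau_i$ lies on a known antidiagonal, which contains at most one point of $\tau'$. Writing $\tau_i^{(1)}$ for the first coordinate of $\tau_i$, we get
$$\mathbf P^{\otimes2}(\tau_i\in\tau')\le\mathbf E\max_k\mathbf P\big(\tau_i^{(1)}=k\mid\ell_1,\dots,\ell_i\big).\tag{9}$$
Given the lengths, $\tau_i^{(1)}$ is a sum of independent variables, uniform on $\{1,\dots,\ell_j-1\}$.

Let $\varphi_m$ be the characteristic function of the uniform law on $\{1,\dots,m\}$, and put $\psi(\theta)=\mathbf E|\varphi_{\ell-1}(\theta)|$. By Fourier inversion, the right side of (9) is at most $\frac1\pi\int_0^\pi\psi(\theta)^i\,d\theta$.

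For $m\ge2$ and $0<\theta\le\pi$ we have $1-|\varphi_m(\theta)|\ge c\min(1,m^2\theta^2)$. Indeed:

- If $m\theta\le\pi$, take $U,U'$ independent and uniform on $\{1,\dots,m\}$. Then $1-|\varphi_m(\theta)|^2=E[1-\cos(\theta(U-U'))]\ge\frac{2\theta^2}{\pi^2}\cdot\frac{m^2-1}6$.
- If $m\theta>\pi$, then $|\varphi_m(\theta)|\le\frac1{m\sin(\theta/2)}\le\frac1{m\sin(\pi/(2m))}\le\frac1{\sqrt2}$.

Conditioning on $\ell\ge3$ increases $\ell$ stochastically, so
$$1-\psi(\theta)\ge c\,\mathbf E[\min(1,\ell^2\theta^2);\ \ell\ge3]\ge c\,\mathbf P(\ell\ge3)\,V(1/\theta).$$
Sum (9) over $i\le n$ and use $\sum_{i=1}^n\psi^i\le\min(n,1/(1-\psi))$. This gives
$$R_n\le C\int_0^\pi\min\Big(n,\frac1{V(1/\theta)}\Big)\,d\theta.$$
If $\alpha<1$, then $1/V(1/\theta)$ is integrable, because $V(r)\ge\mathbf P(\ell>r)=r^{-\alpha+o(1)}$. If $\alpha>1$, split the integral at $\theta=1/a_n$:
$$R_n\le C\frac n{a_n}+C\int_{1/\pi}^{a_n}\frac{dr}{r^2V(r)}\le C\frac n{a_n}.$$
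The last step is Karamata's theorem, since the integrand has index $(\alpha\wedge2)-2>-1$. ∎

## 5. Proofs of the theorems

### Proof of Theorem 2

Suppose $\mu<\infty$ and fix $\beta>0$. Since $d_n=o(n)$, Proposition 3 applies for large $n$. So $\Delta(\beta)>0$.

Now let $\alpha>1$. The sequence $n/a_n$ is regularly varying of index $1-1/(\alpha\wedge2)=2/\eta>0$. Define
$$n_\beta=\min\{n:\ n/a_n\ge\beta^{-2}\}.$$
Then $1/n_\beta=L_*(1/\beta)\beta^\eta$ with $L_*$ slowly varying. When $\alpha>2$, $L_*$ has a positive finite limit and may be replaced by $1$. For fixed $\kappa>0$ and $n=\lceil\kappa n_\beta\rceil$,
$$\beta^2n/a_n\longrightarrow\kappa^{2/\eta}\qquad(\beta\to0).$$

*Lower bound.* Choose $\kappa$ large. By Lemma 5, Proposition 3 applies for all small $\beta$. It gives $\Delta(\beta)\ge1/n\ge c/n_\beta$.

*Upper bound.* Choose $\kappa$ small. By Lemma 6, $\chi R_n\le1/2$ for all small $\beta$. For $N=\lceil4\mu n\rceil$, Markov's inequality gives $\mathbf P(|\tau_n|<N)\ge1/2$. By (8), $F(\beta,u)>0$ as soon as $un\ge C\log n$. Hence $\Delta(\beta)\le C\log(1/\beta)/n_\beta$, which proves (1). ∎

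Note also that (7) with $N=1$ gives $\Delta(\beta)\le\lambda(\beta)-\log K(2)$ for every $\beta$. So the bound $\Delta(\beta)\le\tilde L(1/\beta)\beta^\eta$ extends to all $\beta>0$ after changing $\tilde L$ on a bounded interval.

### Proof of Theorem 1

Lemma 6 shows that $\sigma$ is terminating when $\alpha<1$. From now on, assume that $\sigma$ is terminating and that $0<\beta<\beta_1$, so that $\chi R_\infty<1$.

*Upper bound on $F$.* For $s>0$,
$$\sum_xe^{-s|x|}\,\mathbb EZ_x=\sum_{k\ge1}\big(e^u\,\mathbf Ee^{-s\ell}\big)^k.$$
By Jensen's inequality, $F(\beta,u)\le(1+\gamma)s$ whenever this series converges. In particular $F(\beta,0)=0$.

Fix $p>\alpha$. For small $s$ we have $1-\mathbf Ee^{-s\ell}\ge\frac12\mathbf P(\ell>1/s)\ge s^p$. Take $s=u^{1/p}$ and note that $e^u(1-u)<1$. We obtain
$$F(\beta,u)\le(1+\gamma)\,u^{1/p}\qquad\text{for small }u>0.\tag{10}$$

*Lower bound on $F$ when $\alpha>0$.* Fix $0<p<\alpha\wedge1$ and $\varepsilon>0$, and take
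$$n=\lceil u^{-1-\varepsilon}\rceil,\qquad N=\lceil(2n\,\mathbf E\ell^p)^{1/p}\rceil.$$
Since $\mathbf E|\tau_n|^p\le n\,\mathbf E\ell^p$, Markov's inequality gives $\mathbf P(|\tau_n|<N)\ge1/2$. We have $un\ge u^{-\varepsilon}$, whereas $\log N=O(\log(1/u))$. So the bracket in (8) exceeds $1$ for small $u$, and
$$F(\beta,u)\ge c\,u^{(1+\varepsilon)/p}\qquad\text{for small }u>0.\tag{11}$$
Thus $\Delta(\beta)=0$. By Theorem 2 this forces $\alpha\le1$, which proves that $\sigma$ is persistent when $\alpha>1$. Letting $p\downarrow\alpha$ in (10), and $p\uparrow\alpha$, $\varepsilon\downarrow0$ in (11), gives the exponent $1/\alpha$.

*The boundary case $\alpha=0$.* By (10), it suffices to show that $F(\beta,u)>0$ for each fixed $u>0$. We apply Proposition 4 with
$$A=\{\ell_1,\dots,\ell_n\le2n^2\},\qquad N=2n^3+1.$$
Then $\log\mathbf P(A)=o(n)$. Given $A$, the first $n$ steps are i.i.d. with a truncated law. Let $\tilde R_n$ be the quantity $R_n$ computed for this law.

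The bound (9) holds for the truncated law too. A single step longer than $i^2$ makes the maximum in (9) at most $i^{-2}$. For $i\le n$, each truncated step is that long with probability at least $\mathbf P(i^2<\ell\le2i^2)\ge c\,i^{-1/2}$. So the right side of (9) is at most $i^{-2}+e^{-c\sqrt i}$.

The pairs $(i,j)$ with $\max(i,j)>i_0$ therefore contribute at most $2\sum_{i>i_0}(i^{-2}+e^{-c\sqrt i})$ to $\tilde R_n$, uniformly in $n$. Each of the finitely many other terms converges to its untruncated value. Letting $i_0\to\infty$ gives $\limsup_n\tilde R_n\le R_\infty$.

By (6), $\mathbb EW^2$ stays bounded as $n\to\infty$. Proposition 4 with $n$ large now gives $F(\beta,u)>0$. ∎
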